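\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{A Sharp Threshold for Intermittent Combustion\\ in Spark Ignition Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when residual gas can carry a spark ignition engine from steady
to chaotic combustion through intermittency. The combustion law is an arbitrary
monotone function and the disturbances are arbitrary. Let $F$ be the residual
fraction and let $-L$ bound the slope of the cycle-to-cycle map from below.
Deterministic chaos is impossible for $FL<1$ and possible for $FL>1$. For
$FL^2<L+F$, a burst which starts and ends at the steady cycle is at most
$L(L+F)/(L+F-FL^2)$ times the total disturbance, and this factor is optimal.
For $FL^2>L+F$ we construct a law for which advancing the spark gives, without
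any noise, an intermittent transition to chaos with a positive Lyapunov exponent
and a continuous spectrum. The usual logistic and Wiebe-type laws never lose
their steady cycle in this way, however steep they are.
\end{abstract}

\section{Introduction}

Successive cycles of a spark ignition (SI) engine do not burn alike, and this
variability limits its efficiency and its range of operation \cite{Hey88}.
Some of it is random, being caused by the flow in the cylinder and by errors of
fuelling. Some of it is inherited from the preceding cycle through the residual
gas. Kantor \cite{Kan84} and Daily \cite{Dai88} pointed out that such a memory
may produce chaos. Daw {\em et al.} \cite{Daw96,Daw98} described it by a mass
balance, which has become the standard simple model, and found period doubling
in its simulations.

Wendeker, Czarnigowski, Litak and Szabelski \cite{Wen03} measured the cylinder
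pressure at idle. As the spark was advanced they saw periodic motion, then
isolated instabilities after long quiet intervals, and finally irregular motion
with a continuous spectrum. They concluded that combustion can become chaotic
and proposed the intermittency of Pomeau and Manneville \cite{Pom80} as the
mechanism. In \cite{Wen04} they related the bursts to the model of Daw
{\em et al.} Later work estimated the noise in such records \cite{Kam04},
reproduced the observed variability by simulations with random parameters
\cite{Cur10}, and analysed the stability of related maps for autoignition
engines \cite{Hel13}; see \cite{Fin15} for a review. We know of no result in
this literature which says when the bursts can be deterministic and when they
must be driven by noise.

Here we answer this question for the residual gas balance, for all monotone
combustion laws at once. The dividing value of the steepness is
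\begin{equation}\label{Lstar}
L_*(F)=\frac{1+\sqrt{1+4F^2}}{2F}.
\end{equation}
Below it we find the exact maximal amplification of noise into bursts
(Theorem~\ref{t1}). Above it we prove that the sequence of regimes described in
\cite{Wen03} can occur (Theorem~\ref{t3}), although not with the customary
combustion laws (Theorem~\ref{t2}).

The values $1/F$ and $L_*$ are known for one particular map, the skew tent map,
where they mark the onset of chaos and the merging of the last two bands
\cite{Ito79}. The noise-free meaning of Theorem~\ref{t1} is close to the notion
of turbulence of Block and Coppel \cite{Blo86}. Our main contribution is the
optimal inequality valid for every law and every disturbance.
Theorem~\ref{t2} uses the Schwarzian derivative as in Singer \cite{Sin78} and
comparison with a M\"obius map as in Cull \cite{Cul07}. Theorem~\ref{t3} uses
the method of Lasota and Yorke \cite{Las73}, and the exponent $1/2$ appearing
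in it is the one predicted in \cite{Pom80}.

\section{Periodic, intermittent and chaotic oscillations of the charge}

We start from the balance of \cite{Daw96,Daw98}. Let $x_n$ be the fuel trapped
in cycle $n$ and $a_n$ the air, measured by the fuel it can burn. An amount
$Q_n$ of fuel burns, and a fraction $F\in(0,1)$ of the cylinder content stays
for the next cycle. In suitable units
\[
x_{n+1}=F(x_n-Q_n)+1-F,\qquad a_{n+1}=F(a_n-Q_n)+(1-F)(1+e),
\]
where $e\ge0$ is the excess of air in the fresh mixture. Whatever the
combustion does, $a_n-x_n$ tends geometrically to $e$. The state of the charge
is then described by $x_n$ alone, and
\begin{equation}\label{model}
x_{n+1}=f(x_n)+\xi_n,\qquad f(x)=1-F+F\bigl(x-Q(x)\bigr).
\end{equation}
The combustion law $Q(x)=xC(x)$, with efficiency $0\le C\le1$, depends on the
spark advance. The disturbance $\xi_n$ is \emph{defined} by (\ref{model}). It
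contains turbulence, fuelling errors, fluctuations of $F$ and all neglected
effects, and we assume nothing about its statistics.

We suppose only that more fuel does not release less heat and that the response
is finite, $0\le Q'\le1+L/F$ with $L\ge1$. Equivalently,
\begin{equation}\label{slopes}
-L\le\frac{f(x)-f(x')}{x-x'}\le F\qquad(x\ne x').
\end{equation}
We then say that the law has steepness at most $L$. We extend $f$ to the real
line preserving (\ref{slopes}). It has a unique fixed point $p$, the steady
cycle. Put
\[
\Delta=L+F-FL^2 ,
\]
so that $\Delta>0$ exactly when $L<L_*$. Note that $L_*>1/F$ and
$L_*>(1+\sqrt5)/2$.

All our examples are of the following kind. Take $K>0$ and a function
$0<w\le L$, and write $x=\theta+\delta(y+K)$, where $\theta$ is the lean limit
and $\delta>0$ is a scale. Let $Q=0$ for $x\le\theta$ (misfire) and
$Q=\delta\int_{-K}^y(1+w/F)$ for $x>\theta$. In the variable $y$ the map $f$
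becomes
\begin{equation}\label{family}
f_s(y)=\begin{cases}T_s(y),&y\ge-K,\\ T_s(-K)+F(y+K),&y\le-K,\end{cases}
\qquad T_s(y)=-s-\int_0^y w ,
\end{equation}
with $s=K+\int_{-K}^0w-(1-F)(1-\theta)/\delta$. For bounded $s$ and small
$\delta$ we have $Q\le x$ on any prescribed bounded range of $y$. Beyond that
range we cap $Q$ at $x$. The efficiency is then nondecreasing and lies in
$[0,1]$. An earlier spark meets a cooler charge, and we model this by an
increase of $\theta$. Thus $s$ stands for the spark advance.

\paragraph{Regular combustion and bursts driven by noise.}
We begin with laws of moderate steepness.

\begin{theorem}\label{t1}
Let $f$ satisfy (\ref{slopes}), let $x_0,\dots,x_N$ satisfy (\ref{model}), and
put $S=\sum_{n<N}|\xi_n|$.
\begin{enumerate}
\item[(a)] If $FL<1$ and $N$ is even, then
\[
\operatorname{diam}\{x_0,x_2,\dots,x_N\}\le\frac{|x_N-x_0|+LS}{1-FL}.
\]
In particular, without noise every bounded orbit tends to a cycle of period one
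or two.
\item[(b)] If $L<L_*$ and $|x_0-p|,|x_N-p|\le\varepsilon$, then
\begin{equation}\label{gain}
\max_n|x_n-p|\le\frac{L(L+F)\,S+L(2L+F)\,\varepsilon}{L+F-FL^2}.
\end{equation}
\item[(c)] These results are optimal. For $1<L<L_*$ there is a law with bursts
of a fixed amplitude, equal to $L(L+F)S/\Delta$, and arbitrarily small
$\varepsilon$. For $L\ge L_*$ there is a law with bursts of a fixed amplitude,
$S=0$ and arbitrarily small $\varepsilon$. For $FL>1$ there is a law with an
absolutely continuous invariant probability and a positive Lyapunov exponent.
\end{enumerate}
\end{theorem}

The proof compares the levels which can be crossed upwards without noise with
those which can be crossed downwards. We write $|\cdot|$ for Lebesgue measure.

\begin{lemma}\label{l1}
Let $g$ have all difference quotients in $[-b,a]$ on a compact interval $J$,
where $a\ge1$ and $b>0$. Let $P_\pm=\{y\in J:\pm(g(y)-y)>0\}$ and
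\begin{align*}
U_+&=\{t\in J:\ y\le t<g(y)\text{ for some }y\in J\},\\
U_-&=\{t\in J:\ g(y)<t\le y\text{ for some }y\in J\}.
\end{align*}
Then $|U_\pm|\le(1+b)|P_\pm|$. If $g$ fixes the left end of $J$, then also
$|U_+|\le\frac{a(1+b)}{a+b}|P_+|$.
\end{lemma}

\begin{proof}
Let a component $E$ of $P_+$ have ends $u<v$, and let $y\in E$. If $v$ is the
right end of $J$, then $E$ contributes at most $|E|$ to $|U_+|$. Otherwise
$g(v)=v$, so $g(y)-v\le b(v-y)$, and the contribution of $E$ lies in
$[u,v+b|E|]$. If the left end of $J$ is fixed, we also have $g(u)=u$, so
$g(y)-u\le a(y-u)$. Eliminating $y$ gives $g(y)-u\le a(1+b)|E|/(a+b)$. Now sum
over the components, noting that $a(1+b)/(a+b)\ge1$. The bound for $U_-$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We apply the lemma to $g=f\circ f$, with $a=L^2$ and $b=FL$. Since $f$ is
$L$-Lipschitz,
\begin{equation}\label{two}
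|x_{n+2}-g(x_n)|\le L|\xi_n|+|\xi_{n+1}|.
\end{equation}
If a double step from $x_n\in J$ crosses a level $t\in J$ upwards, then either
$t\in U_+$ or $t$ lies between $g(x_n)$ and $x_{n+2}$. The same holds for
downward crossings and $U_-$.

(a) Let $J$ be the convex hull of $x_0,x_2,\dots,x_N$. Almost every level in
$J$ is crossed, and it is crossed in both directions unless it lies between
$x_0$ and $x_N$. Hence
\[
2|J|-|x_N-x_0|\le|U_+|+|U_-|+LS\le(1+FL)|J|+LS ,
\]
which is the stated bound. Suppose that the even terms of a noise-free orbit
had two limit points. A segment going from near the first to near the second
and back would violate this bound. So the even terms converge to a fixed point
of $g$.

(b) Take $p=0$. Reflection preserves (\ref{slopes}), so we may assume that
$D=\max|x_n|=x_k>0$. Put $J=[0,D]$, $S_1=\sum_{n<k}|\xi_n|$ and $S_2=S-S_1$.

Consider first the way out. For $t\in J$ define
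\[
r(t)=\sup\{r\ge0:\ f\le t\text{ on }[-r,0]\}\in[0,\infty].
\]
By (\ref{slopes}), $r(t)\ge t/L$, and $r(t')\ge r(t)+(t'-t)/L$ for $t'>t$.
We claim that for $t\notin U_+$ the interval $I_t=[-r(t),t]$ is invariant under
$f$. On $[-r(t),0]$ we have $Fx\le f(x)\le t$, and on $[0,t]$ we have
$f(x)\le Fx\le t$. It remains to exclude $f(y')<-r(t)$ for some $y'\in[0,t]$.
In that case $f([0,t])\supset[f(y'),0]$ would contain a point at which $f>t$.
So $g(y)>t$ for some $y\in[0,t]$, that is, $t\in U_+$. This proves the claim.

For $t\in(L\varepsilon,D)\setminus U_+$ we have $x_0\in I_t$ and
$x_k\notin I_t$. At the first exit from $I_t$, therefore,
\[
f(x_n)\le t<x_{n+1}\qquad\text{or}\qquad x_{n+1}<-r(t)\le f(x_n),
\]
with $n<k$. For a given $n$ the sign of $\xi_n$ allows only one of these
alternatives. It confines $t$ to a set of diameter at most $|\xi_n|$ or
$L|\xi_n|$, respectively. Thus
\begin{equation}\label{up}
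|U_+|\ge D-L\varepsilon-LS_1 .
\end{equation}

For the way back, append $x_{N+1}=f(x_N)$. The sequence
$x_k,x_{k+2},\dots$ ends at $x_N$ or $x_{N+1}$, at a value not exceeding
$L\varepsilon$. It crosses each level in $(L\varepsilon,D)$ downwards from a
point of $J$. By (\ref{two}),
\begin{equation}\label{down}
|U_-|\ge D-L\varepsilon-LS_2 .
\end{equation}
Since $g(0)=0$ and $|P_+|+|P_-|\le D$, Lemma~\ref{l1} gives
$(a+b)|U_+|+a|U_-|\le a(1+b)D$. Inserting (\ref{up}) and (\ref{down}) and
dividing by $L$, we obtain
\[
\Delta D\le L(2L+F)\varepsilon+L(L+F)S_1+L^2S_2 .
\]
This implies (\ref{gain}).

(c) Take (\ref{family}) with $w\equiv L$, $K=1$ and $s=0$. Then $p=0$, and the
point $y_*=-(L+F)/F$ is mapped to $0$. Let $1<L<L_*$. The orbit of $-L^{-2j}$
reaches $-1$ and then $L$. A single disturbance $\Delta/(FL)$ at this last step
makes the next point $-L^2-\Delta/F=y_*$. The amplitude of the burst is
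$(L+F)/F=L(L+F)S/\Delta$, and $\varepsilon=L^{-2j}$.

If $L\ge L_*$, then $y_*\in[-L^2,0]$. So $y_*$ is reached without noise from
points arbitrarily close to $0$.

If $1/F<L\le1+1/F$, then $\Delta\ge-1$. The interval $[-L^2,L]$ is invariant,
and its misfire part $[-L^2,-1]$ is mapped onto $[\Delta,L]\subset[-1,L]$.
Hence $|(f^2)'|\ge FL>1$. A piecewise $C^2$ interval map with a uniformly
expanding iterate has an absolutely continuous invariant probability
\cite{Las73}, and here the Lyapunov exponent is at least $\frac12\ln FL$. The
same example serves for every larger bound $L$.
\end{proof}

Two consequences of (\ref{gain}) hold for all $L<L_*$. Without noise, an orbit
which comes arbitrarily close to the steady cycle converges to it, so that
laminar phases cannot recur with unlimited precision between bursts. With noise
of long-run mean modulus $\sigma$, consider bursts of amplitude at least $D$
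which start and end within $\varepsilon$ of $p$. Summing (\ref{gain}) over
them shows that their frequency is at most
\[
\frac{L(L+F)\,\sigma}{\Delta D-L(2L+F)\varepsilon}
\]
whenever the denominator is positive.

\paragraph{The customary combustion laws.}
Steepness alone does not produce an intermittent transition. Let the efficiency
be a continuously differentiable function $0\le C<1$ of a variable $z$. This is
either the equivalence ratio $z=x/(x+e)$, with $e>0$, or $z=x$, which describes
dilution of a stoichiometric charge. Call the law \emph{log-concave} if
$H=C'/(1-C)$ is nonnegative, log-concave, and twice continuously differentiable
where it is positive.

The logistic law of \cite{Daw96,Daw98} is $C=C_{\max}/(1+\mathrm e^{-u})$,
where $u=k(z-z_0)$, $k>0$ and $C_{\max}\le1$. It is log-concave, because
\[
H=\frac{kC_{\max}\,\mathrm e^u}{(1+\mathrm e^u)\bigl(1+(1-C_{\max})\mathrm e^u\bigr)}.
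\]
So is the Wiebe-type law $C=1-\exp[-k(z-z_0)_+^\beta]$ with $\beta>1$, for
which $H=k\beta(z-z_0)_+^{\beta-1}$.

\begin{theorem}\label{t2}
Let the law be log-concave and let $f'(p)\ge-1$. Then $f^k\to p$ uniformly on
every compact interval $J\subset(0,\infty)$. Consequently, for each $\eta>0$
there are $k$ and $\sigma>0$ such that every solution of (\ref{model}) in $J$
with $\sup|\xi_n|\le\sigma$ satisfies $|x_n-p|<\eta$ for all $n\ge k$.
\end{theorem}

\begin{proof}
Write $f=1-F+F\exp E(z)$ with $E=\ln x+\ln(1-C)$. Then $-E'=v=H-q$, where
$q=1/[z(1-z)]$ or $q=1/z$. In both cases $q$ is log-convex, so $q/H$ is convex
where $H>0$. Hence $\{v>0\}$ is an interval, and $v=H(1-q/H)$ is log-concave
on it. There the Schwarzian derivative of $\exp E$ is
\[
(\ln v)''-\tfrac12\bigl((\ln v)'\bigr)^2-\tfrac12v^2<0 .
\]
As $z$ is a M\"obius function of $x$, the set $Z=\{f'<0\}$ is an interval on
which $f$ has negative Schwarzian derivative. Equivalently, $|f'|^{-1/2}$ is
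strictly convex on $Z$.

Enlarge $J$ so that it contains $[1-F,1]$. Then $f(J)\subset J$, and $f$ maps
the interval $\bigcap_kf^k(J)=[p-A,p+B]$ onto itself. Suppose that it is not a
point. Since $f'\le F<1$, its right end must be the image of a point to the
left of $p$, and conversely. In particular $A,B>0$. Also $p\in Z$, since
otherwise $f$ would be nondecreasing on one whole side of $p$.

We bound $|f'|^{-1/2}$ from below by its tangent at $p$ and use
$|f'(p)|\le1$. This gives a number $\kappa$ such that
\[
-f'(p+y)<(1+\kappa y)^{-2}\qquad\text{for }y\ne0,\ 1+\kappa y>0 .
\]
Outside $Z$ the inequality is trivial. By symmetry let $\kappa\ge0$.
Integration to the right of $p$ gives $A<B/(1+\kappa B)$, and so $\kappa A<1$.
Integration to the left then gives $B<A/(1-\kappa A)$. These inequalities read
$1/A>1/B+\kappa$ and $1/A<1/B+\kappa$, a contradiction. Thus the intervals
$f^k(J)$ shrink to $p$.

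Finally, choose $k$ with $|f^k-p|<\eta/2$ on $J$. Since $f$ is Lipschitz on
$J$, we have $|x_n-f^k(x_{n-k})|<\eta/2$ if $\sigma$ is small enough.
\end{proof}

A small change of the spark advance changes $f$ uniformly little and can be
included in $\xi_n$. Theorem~\ref{t2} therefore applies on both sides of the
point $f'(p)=-1$ at which the steady cycle loses stability. For these laws and
weak noise, the oscillations start with a small amplitude and there are no rare
large bursts.

\paragraph{The intermittent transition.}
We now pass to $L>L_*$. A law with two steep stages separated by a shoulder
behaves quite differently. Decreasing $L$ if necessary, we may assume
$-L^{-2}<\Delta<0$. In (\ref{family}) we take
\begin{equation}\label{w}
w(y)=\min\{L,\ \tfrac{13}{16}+3y^2\},\qquad0\le s\le1 .
\end{equation}
The symbol $\asymp$ means that the ratio of two quantities is bounded above and
below by positive constants independent of $s$ and $n$.

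\begin{theorem}\label{t3}
For $L>L_*$ chosen as above and every sufficiently large $K$, the noise-free
map (\ref{family}), (\ref{w}) has the following properties.
\begin{enumerate}
\item[(a)] For $0\le s<15/32$ the steady cycle is stable and attracts almost
every orbit.
\item[(b)] For every $15/32<s\le1$ there is a unique absolutely continuous
invariant probability $\nu$. It describes almost every orbit and has a Lyapunov
exponent $\lambda>0$. Correlations decay exponentially, and the heat release
$Q_n$ has a continuous power spectrum.
\item[(c)] As $\mu=s-15/32\downarrow0$, both $\lambda$ and the frequency of
misfires are $\asymp\mu^{1/2}$. Every misfire is at distance at least $K-1$
from $p$. Between two misfires all but a bounded number of cycles stay within
any given distance of $p$. The time $\tau$ from one misfire to the next
satisfies
\[
\gamma_1\Bigl(\frac{\mu}{\mathrm e^{\gamma_2\mu n}-1}\Bigr)^{1/2}
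\le\operatorname{Prob}(\tau>n)\le
\gamma_2\Bigl(\frac{\mu}{\mathrm e^{\gamma_1\mu n}-1}\Bigr)^{1/2}
\qquad(n\ge1),
\]
with positive constants $\gamma_1,\gamma_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the burning branch.} We have $w=L$ outside an interval
$[-\rho,\rho]$, and $\rho>1/2$ because $L>25/16$. The function
$W(y)=\int_0^y(w-1)$ equals $y^3-3y/16$ on $[-\rho,\rho]$. The fixed point
solves $s=-2p-W(p)$, so $-1/2<p\le0$. Its multiplier $-w(p)$ passes through
$-1$ at $p=-1/4$, that is, at $s=15/32$.

A 2-cycle $\{u,v\}$ of $T_s$ satisfies $W(u)=W(v)=-s-u-v$. Since $W$ increases
outside $[-1/4,1/4]$ and $W(\pm1/2)=W(\mp1/4)$, both points lie in
$[-1/2,1/2]$. They are two roots of the cubic equation $y^3-3y/16=W(u)$, whose
third root is $t=-u-v$. Hence $s=19t/16-t^3$ and $(u-v)^2=3/4-3t^2$. On
$|t|<1/2$ the function $19t/16-t^3$ increases from $-15/32$ to $15/32$. So
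$T_s$ has at most one 2-cycle for $s<15/32$ and none for $s\ge15/32$.

\emph{Step 2: the return map.} Write $f=f_s$ and $c_n=T_s^{-n}(-K)$ for
$n\ge-2$. Uniformly in $y$, $s$ and $K$ we have $T_s(y)=-Ly+O(1)$. Therefore
\[
c_{-2}=-L^2K+O(1),\quad c_{-1}=LK+O(1),\quad c_2=-K/L^2+O(1),
\]
and $f(c_{-2})=\Delta K+O(1)$. For large $K$ it follows that
$c_2<f(c_{-2})<-1$. The interval $I=[c_{-2},c_{-1}]$ is invariant, and every
orbit enters it. Its misfire part is $Y=[c_{-2},c_0)$.

The even $c_n$ increase and the odd $c_n$ decrease to the ends of an interval
$\Omega\ni p$. These ends form a 2-cycle or coincide. By Step 1, $\Omega=\{p\}$
for $s\ge15/32$. For $s<15/32$ the point $p$ is attracting, and $\Omega$ is a
proper interval in $[-1/2,1/2]$. Its interior is attracted to $p$, because
$T_s^2$ is increasing and has no other fixed point there.

The intervals $A_n=T_s^{-n}(Y)$, $n\ge1$, have ends $c_n$ and $c_{n-2}$, are
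disjoint, and fill $[c_0,c_{-1}]\setminus\Omega$. Put
$B_n=Y\cap f^{-1}(A_n)$ and $O=Y\cap f^{-1}(\Omega)$. The first return to $Y$
is $R=T_s^n\circ f$ on $B_n$, and it takes $\tau=n+1$ cycles. We have
$B_2=\emptyset$. Every nonempty $B_n$ is \emph{full}, that is, mapped onto $Y$
up to endpoints, except possibly the branch $B_{n_0}$ containing $c_{-2}$.

Let $V$ be the total variation of $\ln w$. The $A_j$ are disjoint, so the
variation of $\ln|R'|$ on each $B_n$ is at most $V$. If none of
$A_1,\dots,A_n$ meets $[-\rho,\rho]$, then $|R'|=FL^n$ on $B_n$. For large $K$
this is the case for $n=1$ and for $n=n_0$, and $n_0$ is bounded. If some $A_j$
with $j\le n$ meets $[-\rho,\rho]$, then $|c_j|\le\rho$. In that case $A_n$
lies between $c_{j-1}$ and $c_{j-2}$ and has length $O(1)$. Since $|Y|$ grows
linearly with $K$, we then have
\[
|R'|\ge F\mathrm e^{-V}|Y|/|A_n|\ge(1+V)FL^3
\]
for large $K$. We fix such a $K$. Thus $|R'|=FL$ on $B_1$ and $|R'|\ge FL^3$ on
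all other branches. The inequality $FL^2>L+F$ gives $FL>1$ and $FL^3>L^2+1$, so
\[
\omega=\frac1{FL}+\frac1{FL^3}<1 .
\]

\emph{Step 3: a bound on variation.} Let
$\mathcal Lh(y)=\sum_{R(u)=y}h(u)/|R'(u)|$, and let $G_n=\sup_{B_n}1/|R'|$. On a
branch of constant slope, $\Var_{B_n}(h/|R'|)=G_n\Var_{B_n}h$. The other
branches are full and satisfy $G_n\le\mathrm e^V|B_n|/|Y|$, so on them
\[
\Var_{B_n}\frac h{|R'|}\le(1+V)G_n\Var_{B_n}h+\frac{V\mathrm e^V}{|Y|}\int_{B_n}|h| .
\]
The coefficient of $\Var_{B_n}h$ never exceeds $1/(FL)$. The branch $B_{n_0}$
adds one jump to $\mathcal Lh$, of size at most $\sup|h|/(FL^3)$. Using
$\sup|h|\le\Var h+|Y|^{-1}\int|h|$, we get
\begin{equation}\label{LY}
\Var\mathcal Lh\le\omega\Var h+\frac{1+V\mathrm e^V}{|Y|}\int|h| .
\end{equation}
By (\ref{LY}) and Helly's theorem, a subsequence of the Ces\`aro means of
$\mathcal L^k(1/|Y|)$ converges in $L^1$ to a function $h=\mathcal Lh\ge0$. Its
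variation is bounded uniformly in $s$. Its integral is the fraction of $Y$
which never falls into $O$ under $R$.

\emph{Step 4: growth of intervals.} Suppose that $h\ge\eta>0$ on an interval
$J\subset Y$ with $|J\cap O|=0$, and put $\beta=(1-\omega)/4$. Up to a null
set, $J$ consists of full branches and at most two pieces lying in different
branches.

If the full branches have measure at least $\beta|J|$, then $h=\mathcal Lh$
gives $h\ge\eta\beta\mathrm e^{-V}|J|/|Y|$ on all of $Y$. Otherwise, discard
the pieces shorter than $\beta|J|$. The remaining pieces have total length at
least $(1-3\beta)|J|=(\omega+\beta)|J|$, and at most one of them lies in $B_1$.
By the definition of $\omega$, one of them has an image of length at least
$(1+\beta/\omega)|J|$. On this image again
$h\ge\eta\beta\mathrm e^{-V}|J|/|Y|$. Lengths cannot grow indefinitely, so
repetition leads to the first alternative, provided that the intervals obtained
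meet $O$ in null sets. The resulting lower bound for $h$ on $Y$ depends on
$\eta$ and $|J|$, but not on $s$.

Let $s<15/32$. The identity $\int h=\int\mathcal Lh=\int_{Y\setminus O}h$ shows
that $h=0$ on $O$. If $h$ were not zero, it would be bounded below on an
interval, because it has bounded variation. The intervals of the above
construction would meet $O$ in null sets, since $h>0$ on them. We would get
$h>0$ on $Y$, which is impossible as $|O|>0$. So $h=0$, and almost every orbit
enters the interior of $\Omega$. This proves (a).

Let $s\ge15/32$. Then $O$ is a point and $\int h=1$. Divide $Y$ into at least
$2|Y|\Var h$ equal intervals, their number being independent of $s$. On one of
them $h\ge1/(2|Y|)$. Therefore
\begin{equation}\label{h}
h\asymp1\quad\text{on }Y .
\end{equation}
The same growth argument shows that every interval in $I$ has an iterate
covering the interior of $Y$. The next iterate contains a neighbourhood of $p$,
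and hence some $[c_{2j},c_{2j+1}]$. The image of this interval under $f^{2j+2}$
is $I$. So $f$ is topologically exact on $I$.

\emph{Step 5: chaos.} Let $s>15/32$, so that $w(p)>1$. Only finitely many $A_n$
are not contained in a neighbourhood of $p$ on which $w\ge\Lambda>1$, and an
orbit visits each $A_n$ at most once between misfires. A run of $j$ burning
cycles thus has derivative at least $\mathrm{const}\cdot\Lambda^j$ in modulus.
A complete return also has derivative at least $FL>1$ in modulus. Together
these bounds give $|(f^k)'|\ge\mathrm{const}\cdot\Lambda_1^k$ for some
$\Lambda_1>1$, with constants depending on $s$.

We use the following theorem \cite{Hof82,Liv95}. A topologically exact,
piecewise $C^2$ interval map with a uniformly expanding iterate has a unique
absolutely continuous invariant probability. This measure is mixing and
equivalent to Lebesgue measure, and correlations of functions of bounded
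variation decay exponentially. In our case $\lambda\ge\ln\Lambda_1$. The
autocovariance of $Q_n$ decays exponentially, so the centred signal has an
analytic spectral density. This density is not zero, since $Q$ is not constant.
This proves (b).

\emph{Step 6: laminar phases.} Put $\ell=w(p)$, so that $\ell-1\asymp\mu$.
Near $p$ we have $T_s(p+u)=p-\ell u-3pu^2-u^3$, whence
\[
T_s^2(p+u)-p=\ell^2u+3p\ell(1-\ell)u^2+(\ell+\ell^3-18p^2\ell)u^3+O(u^4).
\]
At $\mu=0$ the cubic coefficient is $7/8$. For small $\mu$ and $|u|$, the map
$T_s^2$ therefore multiplies $u$ by a factor whose excess over $1$ is
$\asymp\mu+u^2$.

Let $d_n=|c_n-p|$. At $\mu=0$ we have $d_n\to0$. By continuity, $d_n$ falls
below any given level after a number of steps which is bounded for small $\mu$.
This proves the assertion about cycles staying near $p$. From then on
$\zeta_n=d_n^{-2}$ obeys $\zeta_{n+2}-\zeta_n\asymp1+\mu\zeta_n$. It follows
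that $\ln(1+\mu\zeta_n)\asymp\mu n$ for $n\ge1$.

The probability $h\,dy$ is invariant under $R$. By (\ref{h}), and since
$d_{n+1}\asymp d_n$, it gives the event $\tau>n$ a probability $\asymp d_n$.
This is the stated bound on the tail. Summing it, we find that the mean of
$\tau$ is $\asymp\mu^{-1/2}$. As this mean is finite, spreading $h\,dy$ along
the returns gives a finite absolutely continuous $f$-invariant measure. By
uniqueness, $h\,dy$ is therefore $\nu$ conditioned on $Y$. Kac's formula now
gives $\nu(Y)\asymp\mu^{1/2}$.

Finally, $\lambda=\nu(Y)\int_Yh\ln|R'|$, and the integral is at least $\ln FL$.
For an upper bound put $\pi_n=|B_n|/|Y|$. On a full branch
$\ln|R'|\le V+\ln(1/\pi_n)$, and on $B_{n_0}$ the slope is bounded. Moreover
$\pi_n\ln(1/\pi_n)\le2\pi_n\ln n+n^{-2}$. The sum over $n$ is bounded uniformly
in $\mu$, because $\sum_{j>n}\pi_j\le\mathrm{const}\cdot n^{-1/2}$. Hence
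$\lambda\asymp\mu^{1/2}$, and (c) follows.
\end{proof}

\section{Conclusions}

We have found when the residual gas balance admits the transition proposed in
\cite{Wen03}. For $L<1/F$ its noise-free motion ends in a cycle of period one
or two. For $1/F<L<L_*$ it may be chaotic, but the chaos cannot come
arbitrarily close to the steady cycle, and bursts from that cycle are bounded
by the disturbances according to (\ref{gain}). The optimal amplification factor
diverges as $L$ approaches $L_*$. For $L>L_*$ a suitable law passes directly
from steady combustion to intermittent chaos of type III, and it remains
chaotic on a whole interval of spark settings.

In terms of the combustion law, chaos needs $\max Q'\ge1+1/F^2$, and
deterministic bursts from the steady cycle need $\max Q'\ge1+L_*/F$. These
values are about $12.1$ and $13.0$ for $F=0.3$, and about $101$ and $102$ for
$F=0.1$. Large residual fractions, such as occur at idle, are thus by far the
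most favourable. The shape of the law matters as well. By Theorem~\ref{t2}, the
logistic model invoked in \cite{Wen04} cannot produce an intermittent loss of
steady combustion. Rare large bursts seen near that point indicate appreciable
disturbances, a law which is not log-concave, or another kind of memory.

Our statements are theorems about the model (\ref{model}), and they do not show
that the engine of \cite{Wen03} was chaotic. The law in Theorem~\ref{t3} is
constructed and not fitted to data. Its laminar cycles are partial burns, which
resembles the weak combustion before the bursts in \cite{Wen04} only
qualitatively. Thermal memory and feedback through the engine speed are counted
here as disturbances, and they may have a dynamics of their own. To decide the
matter for a given engine one would measure $F$ and the slope of $Q$ and compare
them with (\ref{Lstar}). Finding the corresponding threshold for models with
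several memory variables remains open.

\end{document}
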